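# The range of a martingale on rays: an entropy law, and Dubins' problem for arbitrary and controlled spinning measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the total length visited by a martingale on rays is governed by the Shannon entropy of its directional local times. This gives Burkholder–Davis–Gundy inequalities for the range, with constants independent of the number of rays. For Walsh Brownian motion with any spinning measure, we determine the square of the best constant in Dubins' spider inequality up to a universal additive error. The error tends to π²/3 − 2 as the largest atom tends to zero. Finally, we solve exactly the optimal stopping problem for the range on finitely many rays, with general costs and rewards and a controlled spinning measure.

## 1. Introduction and results

Following Karatzas and Yan [KY], a *martingale on rays* is an adapted process $X=(R,I)$, with radius $R$ and direction $I\in[0,2\pi)$, such that:

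- $X$ is continuous in the tree metric;
- $R=U+L$ is the Skorokhod reflection of a continuous local martingale $U$.

For a Borel set $J$ of directions put $X^J=R\mathbf 1_{\{I\in J\}}$. By [KY, Theorem 2.12],
$$dX^J=\mathbf 1_{\{X^J>0\}}\,dU+dL^J. \tag{1}$$
The directional local times $L^J$ are continuous, increasing and additive in $J$, with total mass $L$. If $U$ is a Brownian motion and $L^J=\nu(J)L$, then $X$ is *Walsh Brownian motion* with spinning measure $\nu$ [BPY].

Start $X$ at the origin and let $S_i(t)$ be the largest distance reached on ray $i$ by time $t$. The *range* is $D_t=\sum_iS_i(t)$. For Walsh Brownian motion, let $C(\nu)$ be the least constant such that
$$E D_\tau\le C(\nu)\sqrt{E\tau} \tag{2}$$
for all integrable stopping times, in any filtration. Dubins' spider problem asks for this constant when $\nu$ is uniform on $n$ rays.

### Previous results

- Dubins and Schwarz [DS] found the constant $\sqrt2$ for one ray. Dubins, Gilat and Meilijson [DGM] found $\sqrt3$ for two equal rays and stated the problem for $n\ge3$.
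- Zhitlukhin [Z] treated skew Brownian motion, that is, two unequal rays.
- Ernst [E] proposed looking for a nonlinear integral recurrence. Bednarz, Ernst and Osękowski [BEO] solved the variant with the diameter in place of the range.
- Peskir [P25] presents the solution for $n\ge3$ rays of **equal weight**.
- For general diffusions and costs, Peskir treated the maximum [P98] and the range on the line [P14]. These correspond to one and two rays.
- The control and stopping problem of [KY] has a fixed spinning measure and a reward depending only on the terminal position. Ohavi [O] studies control of the spinning measure through HJB equations.

I have seen only the abstract and problem statement of [P25]. I therefore claim no priority for the equal-weight, uncontrolled Brownian special cases of the results below. To my knowledge, Theorem 1 is new, as are Theorem 2 for general $\nu$ and Theorem 3 for general weights, costs, rewards and controls.

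### The entropy law

Let $\Pi_k$ be the partition of $[0,2\pi)$ into $2^k$ equal arcs. Define the increasing limit
$$\mathcal H_t=\lim_{k\to\infty}\sum_{J\in\Pi_k}L^J_t\log\frac{L_t}{L^J_t}\in[0,\infty].$$
This is $L_t$ times the entropy of the angular distribution of local time. Terms with a zero prefactor are read as zero.

**Theorem 1.** *For every martingale on rays started at the origin there is an increasing process $Z$ such that, almost surely and for all $t$,*
$$D_t\le\mathcal H_t+Z_t,\qquad \mathcal H_t\le D_t+L_t\log(1+D_t/L_t)+Z_t. \tag{3}$$
*For every stopping time $\tau$ and $0<q<\infty$ we have $\|Z_\tau\|_q\le c_q\|\langle U\rangle_\tau^{1/2}\|_q$. Consequently, $D_t<\infty$ if and only if $\mathcal H_t<\infty$, almost surely, and*
$$c_q^{-1}\|D_\tau\|_q\le\big\|\mathcal H_\tau+\langle U\rangle_\tau^{1/2}\big\|_q\le c_q\|D_\tau\|_q. \tag{4}$$
*The constants depend only on $q$.*

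### The Dubins constant of a spinning measure

If $\nu$ is purely atomic with masses $p_i$, put
$$H(\nu)=\sum_ip_i\log\frac1{p_i},\qquad h(\nu)=\sum_i\frac{p_i}{1-p_i}\log\frac1{p_i},$$
with $h=1$ for a single ray. Otherwise put $H=h=\infty$. Always $H\le h\le H+1$ and $h\ge1$.

**Theorem 2.**

*(a) For every probability measure $\nu$,*
$$h(\nu)^2+1\le C(\nu)^2\le h(\nu)^2+\frac{\pi^2}3.$$
*In particular, (2) holds with a finite constant exactly when $\nu$ has finite entropy.*

*(b) Along any sequence of finite-entropy measures whose largest atom tends to zero,*
$$C(\nu)^2-h(\nu)^2\longrightarrow\frac{\pi^2}3-2.$$

For $n$ equal weights this gives $C^2=(\log n)^2+\pi^2/3-2+o(1)$.

### The exact solution

Fix $n$ rays and a compact convex set $\mathcal P$ of probability vectors that contains a strictly positive vector $p^0$. A martingale on these rays is *admissible* if $U$ is a Brownian motion and $dL^i=\pi_i(t)\,dL$, with $\pi$ predictable and $\mathcal P$-valued. A singleton $\mathcal P$ gives Walsh Brownian motion. The full simplex gives all Brownian-driven martingales on $n$ rays.

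On ray $i$, let the cost rate $c_i>0$ be locally integrable on $[0,\infty)$. Let the reward $\phi_i$ be continuous and strictly increasing, with $\phi_i(0)=0$. Given initial records $s\in[0,\infty]^n$ and a starting point $x=(r,i)$ with $r\le s_i$, put
$$S_j(t)=s_j\vee\max_{v\le t}X^j_v,\qquad G_t=\sum_{j:\,s_j<\infty}\big(\phi_j(S_j(t))-\phi_j(s_j)\big),\qquad A_t=\int_0^tc_{I_v}(R_v)\,dv.$$
Define
$$W(x,s)=\sup E[G_\tau-A_\tau],\qquad u(s)=W(0,s).$$
The supremum is over admissible processes and finite stopping times with $EA_\tau<\infty$. By changes of scale and time [KY, Section 3], this formulation covers Walsh diffusions whose scale functions map each ray onto $[0,\infty)$.

Write
$$\Gamma_i(r|y)=2\int_y^r(r-z)c_i(z)\,dz\ge0,\qquad \Gamma_i(r)=\Gamma_i(r|0).$$
We make two assumptions, each concerning one ray at a time.

**(H1)** $\int_0^\infty zc_i(z)\,dz=\infty$.

For $v\ge0$ we can then define $y_i(v)$ by $\Gamma_i(0|y_i(v))=v$. Put $\kappa_i(v)=\Gamma_i'(y_i(v))$.

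**(H2)** There is a continuous, strictly increasing $\beta_i$ on $[0,\infty)$ with $\beta_i(y)>y$ and
$$d\phi_i(\beta_i(y))=2(\beta_i(y)-y)c_i(y)\,dy. \tag{5}$$
Put $g_i=\beta_i^{-1}$. For $a\ge\beta_i(0)$ and Brownian motion $B$ started in $[0,a]$, let $\theta_i$ be the first time that $B_t\le g_i(a\vee\max_{v\le t}B_v)$. We require $\Gamma_i(B_{t\wedge\theta_i})$ to be uniformly integrable.

Equation (5) is the one-dimensional free-boundary equation of [P98]. In Dubins' case, $c_i=1$ and $\phi_i(z)=z$, the assumptions hold with $\beta_i(y)=y+\frac12$. They also hold for $\phi_i(z)=z$ and $\Gamma_i(r)=r^q$, for any $q>1$. In that case $\beta_i$ is the barycentre function of the law with tail $e^{-\Gamma_i'}$, and $\theta_i$ is an Azéma–Yor time [AY, M].

Let $s^{i,z}$ denote $s$ with its $i$-th coordinate replaced by $z$. For $s\in(0,\infty]^n$ put
$$u_i=u(s^{i,\infty}),\qquad b_i=\beta_i(y_i(u_i)).$$
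Call ray $i$ *live* if $s_i<b_i$, and *dead* otherwise. Set
$$\alpha_i(s)=\begin{cases}\displaystyle\int_{s_i}^{b_i}\frac{d\phi_i(z)}z+\int_{s_i}^{b_i}\frac{u(s^{i,z})}{z^2}\,dz+\frac{u_i}{b_i}-\kappa_i(u_i)-\frac{u(s)}{s_i},& i\text{ live},\\[2mm] -\kappa_i(u(s)),& i\text{ dead}.\end{cases}$$

**Theorem 3.** *Assume (H1) and (H2).*

*(a) The function $u$ is the unique bounded nonnegative Borel solution on $(0,\infty]^n$ of*
$$\max_{p\in\mathcal P}\sum_ip_i\alpha_i(s)=0. \tag{6}$$
*It is obtained by induction on the number of finite coordinates. At each stage the relevant $b_i$ are already known, and (6) is a Volterra equation solved by a contraction of ratio $\frac12$. Values at zero coordinates follow by continuity.*

*(b) For $s\in(0,\infty]^n$ it is optimal to use $\pi(t)=p^*(S(t))$, where $p^*$ is a Borel maximiser in (6), and to stop at*
$$\tau^*=\inf\big\{t:\ R_t\ge y_{I_t}(u(S(t)))\ \text{ and }\ \beta_{I_t}(R_t)\le S_{I_t}(t)\big\}. \tag{7}$$
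*From the origin with $s=0$, use $p^0$ until $R=\eta$ and this strategy afterwards. The payoff tends to $u(0)$ as $\eta\downarrow0$. If $\mathcal P$ is a singleton, $\tau^*$ is itself optimal for $s=0$.*

In Dubins' case, Brownian scaling shows that the best constant in (2) over admissible processes is $C(\mathcal P)=2\sqrt{u(0)}$. The rule (7) stops as soon as
$$\sqrt{u(S(t))}\le R_t\le S_{I_t}(t)-\tfrac12.$$
With $b_i=\frac12+\sqrt{u(s^{i,\infty})}$, equation (6) becomes
$$\max_{p\in\mathcal P}\bigg\{\sum_{\rm live}p_i\Big[\log\frac{b_i}{s_i}+\frac1{4b_i}-b_i+\int_{s_i}^{b_i}\frac{u(s^{i,z})}{z^2}dz-\frac{u(s)}{s_i}\Big]-2\sqrt{u(s)}\sum_{\rm dead}p_i\bigg\}=0.$$
For two equal weights, substitution gives $u(s_1,\infty)=(\frac12-s_1)_+^2$, and $u(s)=\frac12(s_1^2+s_2^2)-s_1-s_2+\frac34$ when $s_1+s_2\le1$. This recovers the constant $\sqrt3$.

In general the solution is a convergent recursion, and I do not claim a closed form. Its size obeys a maximum-entropy principle.

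**Corollary 4.** $\ \max_{p\in\mathcal P}H(p)\le C(\mathcal P)\le\max_{p\in\mathcal P}H(p)+5.$

Below, $Y^*_t=\sup_{v\le t}|Y_v|$ for a process $Y$, and BDG means the Burkholder–Davis–Gundy inequalities.

## 2. Proof of Theorem 1

The argument is in the spirit of the pathwise proofs of Doob's inequalities [ABPST]. First suppose there are $n$ rays. Fix $\varepsilon>0$ and put
$$V_i=\varepsilon\vee S_i\vee L^i,\qquad V=\varepsilon\vee R^*\vee L,\qquad \widetilde D=\sum_iV_i.$$
Then $V_i\le V$ and $D\le\widetilde D\le D+L+n\varepsilon$.

**A pathwise identity.** Integration by parts gives
$$d\Big(V_i+X^i\log\frac V{V_i}\Big)=\log\frac V{V_i}\,dX^i+\frac{X^i}V\,dV+\Big(1-\frac{X^i}{V_i}\Big)dV_i.$$
On the open set $\{X^i<V_i\}$, only $L^i$ can increase $V_i$. So the last term lies between $0$ and $dL^i$. Also $0\le(R/V)\,dV\le dR^*$, because $R\,dL=0$. Summing over $i$ and using (1),
$$\widetilde D-n\varepsilon+R\log(V/V_I)=N+\Lambda+Q, \tag{8}$$
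where
$$N=\int\mathbf 1_{\{R>0\}}\log\frac V{V_I}\,dU,\qquad \Lambda=\sum_i\int\log\frac V{V_i}\,dL^i,\qquad 0\le Q\le R^*+L.$$
Moreover $0\le R\log(V/V_I)\le R\log(V/R)\le V$.

**Comparison with the entropy.** Here $\mathcal H=\sum_iL^i\log(L/L^i)$. In the integral defining $\Lambda_t$, use $V\le V_t$ and $V_i\ge L^i$. This gives
$$\Lambda\le\mathcal H+L\log(V/L)+L\le\mathcal H+V.$$
Using instead $V\ge L$ and $V_i\le V_i(t)$, and then Jensen's inequality, gives
$$\Lambda\ge\mathcal H-L-\sum_iL^i\log(V_i/L^i)\ge\mathcal H-L-L\log(\widetilde D/L).$$
Hence (8) yields
$$D\le\mathcal H+V+R^*+L+N+n\varepsilon, \tag{9}$$
$$\mathcal H\le D+L\log\Big(1+\frac{D+n\varepsilon}L\Big)+3V+N^*. \tag{10}$$

**The martingale term.** We have $d\langle N\rangle\le\log^2(R/V)\,d\langle U\rangle$. For $j\ge1$, define $f$ on $[0,1]$ by $f(0)=f'(0)=0$ and $f''(x)=2(j\wedge\log^2x)$. Then $0\le f,f'\le4$.

Apply Itô's formula to $V^2f(R/V)$. The $dL$ term coming from $dR$ vanishes, and the coefficient of $dV$ has modulus at most $8V$. Thus
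$$\int_0^t\big(j\wedge\log^2(R/V)\big)\,d\langle U\rangle\le8V_t^2+\Big|\int_0^tVf'(R/V)\,dU\Big|.$$
Put $a=\varepsilon+\|\langle U\rangle_\tau^{1/2}\|_q$. Since $V\le\varepsilon+2U^*$, BDG gives $\|V_\tau\|_q\le c_qa$. By BDG and Cauchy–Schwarz, the right side above has $L^{q/2}$ norm at most $c_qa^2$ at time $\tau$. Let $j\to\infty$ and apply BDG to $N$:
$$\|3V_\tau+N^*_\tau\|_q\le c_qa. \tag{11}$$

**General directions.** Merge the rays within each arc of $\Pi_k$, and apply (9)–(11) with $n=2^k$ and $\varepsilon=4^{-k}$. The ranges and entropies of the merged processes increase to $D$ and $\mathcal H$. Take $Z=\liminf_k(3V+N^*)$. Then (3) holds, and Fatou's lemma gives the bound on $Z$. By localisation, $Z_t$ is finite almost surely.

The left inequality in (4) is now immediate. For the right one, (3) gives $\mathcal H\le2D+Z$. The identity $\langle U\rangle=R^2-2\int R\,dU$, together with BDG and localisation, gives $\|\langle U\rangle_\tau^{1/2}\|_q\le c_q\|R_\tau^*\|_q$. Finally, $R^*\le D$. ∎

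**Proof of Corollary 4.** The lower bound follows from Theorem 2(a), proved below. By convexity, $(L^i/L)_i\in\mathcal P$ whenever $L>0$, so $\mathcal H\le L\max_{\mathcal P}H$. Take expectations in (9), noting that $EN_\tau=0$ by (11), and let $\varepsilon\to0$. Then use
$$V\le\varepsilon+R^*+L,\qquad EL_\tau=ER_\tau\le\sqrt{E\tau},\qquad ER_\tau^*\le\sqrt{2E\tau},$$
where the last inequality is from [DS]. Since $2(1+\sqrt2)<5$, the upper bound follows. ∎

## 3. Proof of Theorem 2

### 3.1 Reductions

It suffices to treat finitely many rays. Indeed, merge the rays within each arc of $\Pi_k$. The merged ranges increase to $D$, and the largest weight tends to the largest atom of $\nu$.

The merged values of $h$ tend to $h(\nu)$. For purely atomic $\nu$, this follows from continuity and subadditivity of $p\mapsto p\log(1/p)/(1-p)$. Otherwise the merged entropies diverge. The upper bounds below hold in any filtration, and the lower bounds use only stopping times of $R$, so both pass to the limit.

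The one-ray case is [DS]. Assume therefore that $0<p_i<1$, and put
$$\bar p_i=1-p_i,\qquad\rho_i=p_i/\bar p_i,\qquad m=h/2,\qquad M^i=X^i/\bar p_i-\rho_iR.$$
By (1), $M^i$ is a martingale. It equals $R$ on ray $i$ and $-\rho_iR$ elsewhere, so its running maximum is $S_i$.

For integrable $\tau$ we have $E\tau=ER_\tau^2$. By scaling,
$$C^2/4=\sup_\tau E[D_\tau-\tau].$$
We also use the *drawdown rule* of [DS]. From a time when $R=R^*\ge\frac12$, continue until $R^*-R=\frac12$. This adds $\frac12$ to the expected range and $\frac14$ to the expected time, a net gain of $\frac14$.

### 3.2 Part (a)

**Lower bound.** Let $\sigma$ be the first time $R=m$. Optional stopping of $M^i$ gives
$$P(S_i(\sigma)\ge z)=\frac{\rho_im}{z+\rho_im},\qquad0<z\le m.$$
Integrating and summing gives $ED_\sigma=hm$, while $E\sigma=m^2$. Since $m\ge\frac12$, we may follow $\sigma$ by the drawdown rule. Hence
$$C^2/4\ge hm-m^2+\tfrac14=(h^2+1)/4.$$

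**Upper bound.** The maximum of a uniformly integrable martingale is stochastically dominated by the Hardy–Littlewood transform of its terminal law [BD]. Gilat [G] used this for a single maximum. In our setting it gives
$$ES_i(\tau)\le E[M^i_\tau\mathcal E_i],$$
where $\mathcal E_i$ is a standard exponential variable comonotone with $M^i_\tau$, defined on an enlarged space.

Put $\ell_i=\log(1/p_i)$. Since $EM^i_\tau=0$,
$$ED_\tau\le E\sum_iM^i_\tau(\mathcal E_i-\ell_i)\le E\Big[R_\tau\Big(\max_i(\mathcal E_i-\ell_i)_++\sum_i\rho_i(\ell_i-\mathcal E_i)_+\Big)\Big].$$
The maximum exceeds $t$ with probability at most $\sum_ip_ie^{-t}=e^{-t}$. It is therefore bounded above by some standard exponential variable $\mathcal E$.

The last sum equals $h-\sum_ip_iB_i$, where $B_i=(\mathcal E_i\wedge\ell_i)/\bar p_i$ has mean one. By Cauchy–Schwarz and convexity,
$$(ED_\tau)^2\le E\tau\cdot\Big(h^2+\sum_ip_iE(\mathcal E-B_i)^2\Big).$$

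As a function of $\mathcal E_i$, the mean-zero variable $B_i-\mathcal E_i$ changes sign once, from positive to negative. Thus $E[\psi(\mathcal E_i)(B_i-\mathcal E_i)]\ge0$ for decreasing $\psi$.

Taking $\psi(\mathcal E_i)=-(B_i+\mathcal E_i)$ gives $EB_i^2\le2$. Taking $\psi(t)=-\log(1-e^{-t})$ and using the rearrangement inequality gives
$$E[\mathcal EB_i]\ge E[\psi(\mathcal E_i)B_i]\ge E[\psi(\mathcal E_i)\mathcal E_i]=\int_0^1\log v\,\log(1-v)\,dv=2-\frac{\pi^2}6.$$
Therefore $E(\mathcal E-B_i)^2\le\pi^2/3$, which proves (a).

### 3.3 Part (b)

Limits below are taken as $\max_ip_i\to0$. Then $m\to\infty$ and $\sum_i\rho_i\to1$.

**An exact identity.** Put $\lambda_i=-\log(p_i+\bar p_iS_i/m)$. The Azéma–Yor process $S_i+(M^i+\rho_im)\lambda_i$ has differential $\lambda_i\,dM^i$. When stopped at an integrable $\tau$, it is a uniformly integrable martingale by BDG. Sum over $i$, take expectations, and subtract $E\tau=ER_\tau^2$. This gives
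$$E[D_\tau-\tau]=m^2+E\Big[-\Delta^2-\Delta Y_\tau+\frac{R_\tau}{\bar p_I}\log\Big(1+\bar p_I\frac{S_I(\tau)-m}m\Big)\Big], \tag{12}$$
where $I=I_\tau$ and
$$\Delta=R_\tau-m,\qquad Y_t=\sum_i\rho_i\log\Big(1+\frac{S_i(t)}{\rho_im}\Big).$$

Doob's inequality gives $zP(S_i(\tau)\ge z)\le EX^i_\tau=p_iER_\tau$. By Minkowski's inequality,
$$ER_\tau\le3m\quad\Longrightarrow\quad\|Y_\tau\|_4=O(1). \tag{13}$$

Let $T$ be the first time $R=m-\sqrt m$. Then $\xi=L_T/(m-\sqrt m)$ is standard exponential. Define
$$\Psi(x)=E\log(1+x/\mathcal E)=\int_0^\infty\frac{1-e^{-tx}}{t(1+t)}\,dt.$$
Then $E\Psi(\xi)=1$. The substitutions $a=s/(1+s)$ and $b=t/(1+t)$ give
$$\begin{aligned}\operatorname{Var}\Psi(\xi)&=\int_0^\infty\!\!\int_0^\infty\frac{ds\,dt}{(1+s+t)(1+s)^2(1+t)^2}=\int_0^1\!\!\int_0^1\frac{(1-a)(1-b)}{1-ab}\,da\,db\\&=\sum_{k\ge1}\frac1{k^2(k+1)^2}=\frac{\pi^2}3-3.\end{aligned}$$
Set
$$\delta=\max\{\tfrac12(1-\Psi(\xi)),-\sqrt m\},\qquad b=m+\delta.$$
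The level $b$ is known at time $T$ and lies in $[R_T,m+\frac12]$. Also $4E\delta^2\to\pi^2/3-3$.

**Lemma 5.** *If $\|\Delta\|_2=O(1)$, then $1-Y_\tau-2\delta\to0$ in $L^2$.*

*Proof.* We have $P(\tau<T)\le P(\Delta<-\sqrt m)\to0$. By Cauchy–Schwarz, $E(L_T-L_\tau)_+=o(m)$. Also $E(L_\tau-L_T)=E\Delta+\sqrt m=o(m)$. Hence $L_\tau/m-\xi\to0$ in $L^1$.

At inverse local time $mx$, excursion theory shows that the $S_i$ are independent, with $P(S_i\le z)=e^{-p_imx/z}$. At that time $Y$ has the law of $\sum_i\rho_i\log(1+\bar p_ix/\mathcal E_i)$, now with independent $\mathcal E_i$. Its mean tends to $\Psi(x)$ and its variance tends to zero.

Since $Y$ is increasing and $\Psi$ is continuous, this convergence is locally uniform in $x$, in probability. Thus $Y_\tau-\Psi(\xi)\to0$ in probability, and (13) upgrades this to $L^2$. ∎

**Lower bound.** Stop at the first time from $T$ on that $R=b$. Then $R=R^*=S_I=b$ and $\Delta=\delta$. The logarithmic term in (12) is $\delta+O(\delta^2/m)$. By Lemma 5 the payoff is $m^2+E\delta^2+o(1)$. The drawdown rule adds $\frac14$.

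**Upper bound.** Choose $\tau$ with $E[D_\tau-\tau]\ge C^2/4-o(1)$. By (a), this payoff eventually exceeds $m^2$. In particular $E\tau\le ED_\tau\le C\sqrt{E\tau}$. So $ER_\tau\le C\le3m$ eventually, and (13) applies.

Doob's $L^2$ inequality for $(R-m)_+$ gives $\|R^*_\tau-m\|_2\le2\|\Delta\|_2$. The logarithmic term in (12) is at most
$$R_\tau(R^*_\tau-m)/m=(R^*_\tau-R_\tau)+\Delta+\Delta(R^*_\tau-m)/m.$$
Consequently
$$0\le E[D_\tau-\tau]-m^2\le E\big[-\Delta^2+\Delta(1-Y_\tau)+R^*_\tau-R_\tau\big]+\frac2m\|\Delta\|_2^2.$$
The right side is at most $-(1-2/m)\|\Delta\|_2^2+O(\|\Delta\|_2)$, so $\|\Delta\|_2=O(1)$. Lemma 5 now gives
$$E[D_\tau-\tau]\le m^2+E\delta^2+E\big[R^*_\tau-R_\tau-(R_\tau-b)^2\big]+o(1). \tag{14}$$

Let $\Phi=(R^*-b)_+(R^*+b-2R)$. It vanishes up to time $T$, and afterwards $d\Phi=-2(R^*-b)_+(dU+dL)$. Hence $E\Phi_\tau\le0$. Moreover,
$$\Phi+(R-b)^2=(R^*\vee b-R)^2\ge R^*-R-\tfrac14.$$
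So the last expectation in (14) is at most $\frac14$.

The two bounds give $C^2/4=m^2+E\delta^2+\frac14+o(1)$, which is (b). ∎

## 4. Proof of Theorem 3

The key observation is that stopping points persist as the records grow. Once a ray contains a stopping point, its record no longer affects the value at the origin. The free boundary on that ray is therefore determined by a problem with one fewer finite record.

For every admissible process, $\Gamma_I(R)-A$ is a local martingale. By monotone convergence, we may restrict the supremum defining $W$ to stopping times bounded by the exit time of some ball.

### Step 1. One-ray supersolutions

For $a\ge\beta_i(y)$ put
$$F_i^y(r,a)=\Gamma_i(r\wedge y\,|\,y)+\Gamma_i(r\vee g_i(a)\,|\,g_i(a)).$$
When $a=\infty$, set $g_i(a)=\infty$ and omit the second term. The function $F_i^y$ vanishes exactly for $y\le r\le g_i(a)$. Note also that
$$\Gamma_i(r|y)=\Gamma_i(0|y)-\Gamma_i'(y)r+\Gamma_i(r). \tag{15}$$

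Apply the Itô–Tanaka formula to $F_i^y(R,S_i)+G-A$ on ray $i$. By (5), the terms due to the growth of $S_i$ cancel. The remaining drift is
$$-c_i(R)\mathbf 1_{\{y\le R\le g_i(S_i)\}}\,dt.$$
Thus, until the origin is hit, this process is a local supermartingale. It is a local martingale until $F_i^y$ vanishes.

Since $0\le F_i^0\le\Gamma_i$, assumption (H2) shows that the rule $\theta_i$ has finite expected cost and expected payoff $F_i^0(r,a)$.

### Step 2. Basic properties of $W$

Suppose $s\le s'$. Pathwise comparison gives $W(x,s')\le W(x,s)$. If $s$ and $s'$ have the same infinite coordinates, it also gives
$$W(x,s)\le W(x,s')+\sum_{j:\,s_j<\infty}\big(\phi_j(s'_j)-\phi_j(s_j)\big). \tag{16}$$

Each $F_i^0$ has value and slope zero at the origin. So if $s_j\ge\beta_j(0)$ for all $j$, the process $F_I^0(R,S_I)+G-A$ is a local supermartingale for all time. In that case $W\le F_i^0$ on ray $i$. By (16), $W$ is locally bounded for all $s$, and
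$$0\le u\le K:=\sum_j\phi_j(\beta_j(0)).$$

For nearby points $x,x'$, start at $x$ and use $p^0$ until the time $\sigma$ when the distance to $x'$ is $0$ or $1$. Continue almost optimally in the first case and stop in the second. This gives
$$W(x,s)\ge P(X_\sigma=x')W(x',s)-EA_\sigma.$$
As the distance from $x$ to $x'$ tends to zero, the probability tends to one and the cost tends to zero, locally uniformly. Together with (16), this shows that $W$ is continuous in $x$ and the finite coordinates of $s$.

We use the two halves of the dynamic programming principle.

**(D1)** For any admissible process and any stopping time $\sigma$ bounded by the exit time of a ball,
$$W(x,s)\ge E[G_\sigma-A_\sigma+W(X_\sigma,S(\sigma))].$$

**(D2)** If $\sigma$ is the hitting time of a finite set, then
$$E[G_\tau-A_\tau]\le E\big[G_{\tau\wedge\sigma}-A_{\tau\wedge\sigma}+W(X_\sigma,S(\sigma))\mathbf 1_{\{\sigma\le\tau\}}\big].$$

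Neither requires measurable selection. Admissibility is preserved by concatenation. It is also preserved by shifting at $\sigma$ and conditioning on an event of positive probability known at $\sigma$. Partition the possible values of $(X_\sigma,S(\sigma))$ into countably many small cells. For (D2), condition on each cell and use (16). For (D1), steer to a representative of the cell as above and append an almost optimal strategy.

**(D3)** Suppose $\sigma$ is the exit time from a bounded interval of a ray, or from a ball about the origin. Suppose also that $W\ge w_0>0$ at all states reachable up to $\sigma$. Then $W(x,s)$ is the supremum of the right side of (D1) over admissible processes.

To prove this, take an $\varepsilon$-optimal strategy. Comparing (D2) with (D1) at $\tau\wedge\sigma$ gives $w_0P(\tau<\sigma)\le\varepsilon$. The variables $A_\sigma$ are bounded in $L^2$ uniformly over admissible processes, by the decomposition of $\Gamma_I(R)$. So replacing $\tau\wedge\sigma$ by $\sigma$ in (D2) costs $O(\sqrt\varepsilon)$. This proves (D3).

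### Step 3. The value along a ray

Fix $i$ and the other records, and drop the index $i$. Write
$$w(r,a)=W((r,i),s^{i,a}),\qquad f(a)=w(0,a),\qquad y=y_i(f(\infty)),\qquad b=\beta(y).$$

**Lemma 6.** *If $a\ge b$, then $f(a)=f(\infty)$ and $w(r,a)=F^y(r,a)$. If $0<a<b$, then $w(\cdot,a)>0$ on $[0,a]$ and*
$$w(r,a)=f(a)+\alpha_i(s^{i,a})\,r+\Gamma(r). \tag{17}$$

*Proof.* We first record four bounds.

(i) *If $f(a)\le v$ and $a\ge\beta(y_i(v))$, then $w(\cdot,a)\le F^{y_i(v)}(\cdot,a)$.* This follows from Step 1 and (D2) at the hitting time of the origin, where $F^{y_i(v)}=v$.

(ii) *With $z=y_i(f(a))$, we have $w(r,a)\ge\Gamma(r\wedge z|z)$.* For $r<z$, run until exiting $(0,z)$. Stop at $z$, and continue almost optimally at $0$.

(iii) *If $a\ge\beta(0)$, then $w(\cdot,a)\ge F^0(\cdot,a)$.* Use the rule $\theta_i$.

(iv) *If $0<a<\beta(0)$, then $w(\cdot,a)$ has no zero.* Use the rule $\theta_i$ as if the record were $\beta(0)$. It does not stop before exiting $(0,\beta(0))$, so
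$$w(r,a)\ge\Gamma(r)+r\int_a^{\beta(0)}\frac{d\phi(z)}z.$$
This handles $r>0$. From the origin, use $p^0$ until $R=\eta$. The expected cost is $\sum_jp^0_j\Gamma_j(\eta)=o(\eta)$. By the last display and (16), the expected gain plus continuation value is at least a positive multiple of $\eta$. Hence $f(a)>0$.

Now suppose $w(r_0,a)=0$. By (iii) and (iv), $a\ge\beta(0)$ and $r_0\le g(a)$. By monotonicity, $W$ still vanishes at $(r_0,i)$ after any increase of the records. By (D2), we may therefore restrict to strategies that stop on reaching that point.

From the origin, such strategies gain nothing on ray $i$. Hence $f(a)=f(\infty)$. Bound (ii) then gives $r_0\ge y$, and so $a\ge b$. Bounds (i)–(iii) now give $w(\cdot,a)=F^y(\cdot,a)$.

By (i) with $v=K$, zeros exist for large $a$. By monotonicity and continuity, they exist exactly for $a\ge b'$, for some finite $b'\ge b$.

For $a<b'$, (D3) shows that $w(\cdot,a)-\Gamma$ is affine on $[0,a]$. By continuity this also holds for $a=b'$. But $w(\cdot,b')$ vanishes on $[y,g(b')]$, and $\Gamma$ is strictly convex. Thus $g(b')=y$, that is, $b'=b$.

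Finally let $a<b$. Apply (D3) to the exit from $(0,b'')$, where $a<b''<b$, and let $b''\uparrow b$. With $\sigma$ the exit time from $(0,b)$, we get
$$w(r,a)=E\big[G_\sigma-A_\sigma+w(R_\sigma,S_i(\sigma))\big]. \tag{18}$$
Here $P(S_i(\sigma)\ge z)=r/z$ for $a<z\le b$, and $EA_\sigma=r\Gamma(b)/b-\Gamma(r)$. Therefore
$$w(r,a)=\Gamma(r)+\Big(1-\frac ra\Big)f(a)+r\Big[\int_a^b\frac{d\phi(z)}z+\int_a^b\frac{f(z)}{z^2}dz+\frac{\Gamma(b|y)-\Gamma(b)}b\Big].$$
By (15), $\Gamma(b|y)-\Gamma(b)=f(\infty)-\kappa(f(\infty))\,b$. This is (17). ∎

### Step 4. The equation at the origin

Let $s\in(0,\infty]^n$. If $u(s)=0$, Lemma 6 shows that all rays are dead. Then every $\alpha_i$ is zero and (6) holds.

If $u(s)>0$, Lemma 6 and (15) show that near the origin, on every ray,
$$W((r,i),s)=u(s)+\alpha_i(s)r+\Gamma_i(r).$$
Let $\sigma$ be the exit time from a small ball of radius $\eta$. By (1),
$$E[W(X_\sigma,s)-A_\sigma]=u(s)+E\int_0^\sigma\pi(t)\cdot\alpha(s)\,dL_t.$$
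Since $EL_\sigma=\eta$, the supremum of the right side is $u(s)+\eta\max_{p\in\mathcal P}p\cdot\alpha(s)$. Now (D3) gives (6).

### Step 5. Uniqueness and iteration

If all coordinates are infinite, (6) forces $u=0$. Suppose $u$ is determined wherever fewer than $k$ coordinates are finite, and fix a set of $k$ finite coordinates. For these coordinates $u_i$ and $b_i$ are known, and
$$b_i\le\bar b:=\max_j\beta_j(y_j(K)).$$
The remaining rays are dead.

Given a nonnegative Borel function $\varphi$, modify the left side of (6) as follows. Replace $u$ inside the integrals by $\varphi$, and replace $u(s)$ by a number $v\ge0$. The result is continuous and strictly decreasing in $v$, and is eventually negative. Let $(\mathcal T\varphi)(s)$ be the least $v$ at which it is nonpositive. Every solution of (6) is a fixed point of $\mathcal T$.

Put $\omega(s)=\prod_j\bar b/(s_j\wedge\bar b)\ge1$. For a live ray,
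$$\int_{s_i}^{b_i}\frac{\omega(s^{i,z})}{z^2}\,dz\le\omega(s)\,s_i\int_{s_i}^\infty\frac{dz}{z^3}=\frac{\omega(s)}{2s_i}.$$
Suppose $|\varphi-\tilde\varphi|\le\lambda\omega$. Increasing $v$ by $\lambda\omega(s)/2$ compensates for the change in every live term, and only decreases the dead terms. Hence
$$|\mathcal T\varphi-\mathcal T\tilde\varphi|\le\tfrac12\lambda\omega.$$
This proves uniqueness, and gives $|u-\mathcal T^j0|\le2^{-j}K\omega$. Part (a) follows by induction.

### Step 6. Optimality

By Lemma 6, $W$ vanishes on a dead ray exactly when $y_i(u(s))\le r\le g_i(s_i)$. On a live ray $W$ has no zero, and the conditions in (7) cannot hold there, since $s_i<b_i\le\beta_i(y_i(u(s)))$. Thus $\tau^*$ is the first time that $W(X,S)=0$.

Let $s\in(0,\infty]^n$, and let $p^*$ be a Borel maximiser in (6), for instance the one of least Euclidean norm. Run Walsh Brownian motion with weights $p^*(s)$ until it has visited one of the tips $(s_j,j)$ and then returned to the origin. Replace $s$ by the current records and repeat.

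Each cycle after the first must travel at least the initial value of $\min_js_j$, so the cycles do not accumulate. The resulting process is admissible, and $\pi(t)=p^*(S(t))$ holds $dL$-almost everywhere.

Up to $\tau^*$, the process $W(X,S)+G-A$ is a local martingale:

- Before a tip is reached in a cycle, this follows from Lemma 6, (1) and $p^*\cdot\alpha=0$.
- From the tip of a live ray until the exit from $(0,b_i)$, it follows from (18) and the strong Markov property.
- On a dead ray it follows from Step 1.

Stop this process at the earlier of $\tau^*$ and the first time $R\ge\bar b$. Up to that time $W$ and $G$ are bounded and the cost is integrable, so optional stopping applies. If $\tau^*$ has not yet occurred, the current ray is dead and $R>g_i(S_i)$. The remaining rule is then $\theta_i$, whose expected payoff is $F_i^0=W$ by Step 1. Hence
$$E[G_{\tau^*}-A_{\tau^*}]=W(x,s).$$

For $s=0$, use $p^0$ until the time $\sigma$ when $R=\eta$. All records are then positive almost surely. Continuing optimally yields $E[G_\sigma-A_\sigma+W(X_\sigma,S(\sigma))]$, which tends to $u(0)$ by continuity. If $\mathcal P$ is a singleton, this strategy coincides with $\tau^*$ for every $\eta<\min_i\beta_i(0)$. So $\tau^*$ is optimal. ∎
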